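# A short proof of the minimax rate for sparse covariance matrix estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Zhou (2012) determined the minimax rate for estimating a covariance matrix with sparse columns under the matrix $\ell_w$ operator norms, $1\le w\le\infty$. The difficult part of their theorem is the lower bound for the spectral norm. This paper gives a short proof of the whole theorem.

Two observations remove the technical work. When one row of the matrix is tested, the other rows contribute only independent Gaussian noise, which can be discarded. If the support is built from independent random injections, the column constraints hold automatically and the overlap of two candidate rows is exactly binomial. The argument is nonasymptotic, treats all $w$ together, and weakens the original sparsity condition by a factor of $\log p$.

## 1. Introduction

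Entrywise thresholding is the standard way to estimate a large covariance matrix whose columns are sparse. Its accuracy in the spectral norm was studied by El Karoui (2008) and Bickel and Levina (2008), and Cai and Zhou (2012) proved that it is minimax rate optimal. Their lower bound combines the methods of Le Cam and Assouad with a delicate analysis of Gaussian mixtures, part of which occupies a separate supplement. The purpose of this paper is to show that an elementary calculation suffices.

Let $X_1,\dots,X_n$ be i.i.d. vectors in $\mathbb R^p$ with unknown mean and covariance matrix $\Sigma=(\sigma_{ij})$. Fix $0\le q<1$, with the convention $0^0=0$. The class $\mathcal G_q(c_{n,p})$ consists of the covariance matrices such that, in each column and for each $l\ge1$, the $l$th largest off-diagonal magnitude $x_{(l)}$ satisfies $x_{(l)}^q\le c_{n,p}/l$. It contains the class $\mathcal G_q^*(c_{n,p})$ defined by $\max_j\sum_{i\ne j}|\sigma_{ij}|^q\le c_{n,p}$. Let $\mathcal P_q(\tau,c_{n,p})$ be the set of distributions with $\Sigma\in\mathcal G_q(c_{n,p})$ and

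$$
\mathbb P\{|v^T(X_1-\mathbb EX_1)|>t\}\le e^{-t^2/(2\tau)}\qquad\text{for all }t>0\text{ and all unit vectors }v. \tag{1}
$$

A Gaussian distribution satisfies (1) if the eigenvalues of $\Sigma$ are at most $\tau$.

Write $\|A\|_w$ for the $\ell_w\to\ell_w$ operator norm, so that $\|A\|_2$ is the spectral norm and $\|A\|_1$ is the largest absolute column sum. Schur's test, $\|A\|_w\le\|A\|_1^{1/w}\|A\|_\infty^{1-1/w}$, gives

$$
\|A\|_w\le\|A\|_1\qquad\text{for symmetric }A. \tag{2}
$$

Throughout the paper,

$$
\delta=\min\Big\{1,\sqrt{\tfrac{\log p}{n}}\Big\}.
$$

**Theorem 1.** *Fix $0\le q<1$, $\tau>0$, $\beta>1$ and $M\ge1$. Suppose that $n\ge2$, $p\ge n^\beta$ and*

$$
c_{n,p}\,\delta^{1-q}\le M. \tag{3}
$$

*Then for every $1\le w\le\infty$,*

$$
\inf_{\hat\Sigma}\ \sup_{\mathcal P_q(\tau,c_{n,p})}\mathbb E\|\hat\Sigma-\Sigma\|_w^2\ \asymp\ c_{n,p}^2\,\delta^{2(1-q)}+\delta^2, \tag{4}
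$$

*with constants depending only on $q,\tau,\beta$ and $M$.*

This contains Theorem 1 of Cai and Zhou (2012). Their hypothesis $c_{n,p}\le Mn^{(1-q)/2}(\log p)^{-(3-q)/2}$ implies (3) with a factor of $\log p$ to spare. When $\log p=O(n)$, the right side of (4) is of the order of their rate,

$$
c_{n,p}^2\Big(\frac{\log p}{n}\Big)^{1-q}+\frac{\log p}{n}.
$$

The restriction $\log p=O(n)$ is implicit in their statement, and follows from their hypothesis whenever $c_{n,p}$ is bounded away from zero. Some such restriction is necessary, because (4) shows that the risk stays bounded as $\log p/n\to\infty$. Truncating $\delta$ at $1$ covers that case as well.

The plan of the lower bound is due to Cai and Zhou. Each row receives an on/off switch and a random support, the error is measured against a vector of ones, and the switches are tested one at a time. Their proof must then control the effect of all the other rows on a chi-squared distance, under a prior conditioned on its column sums. Our contribution is to eliminate that analysis, by Lemma 1 and by a different prior. No result of their paper is used.

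Shorter or different arguments are known for parts of the theorem. Rigollet and Tsybakov (2012) prove a lower bound for the $\ell_1$ norm by perturbing a single row. That construction does not give the spectral rate, since a row with $k$ entries of size $\epsilon$ has spectral norm only $\sqrt k\,\epsilon$. The detection bounds of Cai and Wu (2018) reach the spectral rate when $k$ is polynomially smaller than $p^{1/3}$, under further conditions on $n$. They also show that detection is strictly easier than estimation when $k$ is well above $p^{1/3}$. For the full range, later work such as Al-Ghattas et al. (2024) relies on the original construction.

Section 2 states the testing inequality on which the proof rests. Sections 3 and 4 give the lower and upper bounds, which together yield Theorem 1. Section 5 compares the argument with the original one, and Section 6 contains the remaining proofs.

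## 2. A general bound for testing a Gaussian perturbation

The following lemma gives a condition under which a random perturbation $D$ of a covariance matrix cannot be detected. Its useful feature is that the condition does not involve the background matrix $R$.

**Lemma 1.** *Let $R$ be a fixed positive semidefinite matrix. Let $D$ be a random symmetric matrix taking finitely many values, all with $\|D\|_2<1$. Suppose that, for an independent copy $D'$,*

$$
\mathbb E\big[\det(I-DD')^{-n/2}\big]\le2. \tag{5}
$$

*Let $\gamma$ be uniform on $\{0,1\}$ and independent of $D$. Given $(\gamma,D)$, let $X_1,\dots,X_n$ be i.i.d. $N(0,I+R+\gamma D)$. Then every real-valued statistic $T=T(X_1,\dots,X_n)$ satisfies*

$$
\mathbb E|T-\gamma|\ge\tfrac14 .
$$

The ingredients are classical. For $R=0$, this is the method of Le Cam (1973) with the second moment bound for mixtures (Ingster and Suslina, 2003). Versions of the determinant calculation appear in Cai and Zhou (2012), Fan, Rigollet and Wang (2015) and Cai and Wu (2018). The passage to general $R$ is the data processing principle: adding independent noise cannot make a test easier. The proof is in Section 6.1.

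## 3. Lower bound under the matrix operator norms

The lower bound already holds for centered Gaussian distributions, for the smaller class $\mathcal G_q^*(c_{n,p})$, and for the unsquared loss.

**Theorem 2.** *Assume the conditions of Theorem 1, and let $X_1,\dots,X_n$ be i.i.d. $N(0,\Sigma)$. There is a constant $c_1=c_1(\tau,\beta,M)>0$ such that, for all $1\le w\le\infty$,*

$$
\inf_{\hat\Sigma}\ \sup_{\Sigma\in\mathcal G_q^*(c_{n,p}),\ \|\Sigma\|_2\le\tau}\mathbb E\|\hat\Sigma-\Sigma\|_w\ \ge\ c_1\big(c_{n,p}\delta^{1-q}+\delta\big).
$$

By Jensen's inequality, this implies the lower bound in (4).

*Proof.* Put

$$
k=\Big\lfloor\frac{c_{n,p}\,\delta^{-q}}{3M}\Big\rfloor,\qquad \epsilon=\delta\sqrt{\frac{\beta-1}{2\beta}} .
$$

Condition (3) gives $k\delta\le1/3$. Since $p\ge3$, we have $\delta^2\ge1/n$. Also $p^{1-1/\beta}\le p/n$. Therefore

$$
k\epsilon\le\tfrac13,\qquad 9k^2\le n,\qquad \epsilon^2\le\tfrac12,\qquad e^{2n\epsilon^2}\le p/n. \tag{6}
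$$

Let $\mathcal F$ be the set of symmetric matrices with eigenvalues in $[1,3]$ and with at most $k$ nonzero off-diagonal entries per column, each of magnitude at most $\epsilon$. Set $\kappa=\min\{1,\tau/3\}$. Since $k\epsilon^q\le c_{n,p}$, the set $\kappa\mathcal F$ lies in the class of the theorem. Rescaling the observations shows that the minimax risk over $\kappa\mathcal F$ is $\kappa\rho$, where

$$
\rho=\inf_{\hat\Sigma}\sup_{\Sigma\in\mathcal F}\mathbb E\|\hat\Sigma-\Sigma\|_w .
$$

We shall prove that

$$
\rho\ge k\epsilon/24\qquad\text{and}\qquad\rho\ge\epsilon/4. \tag{7}
$$

These bounds give $\rho\ge(k+1)\epsilon/28$. The theorem follows because $k+1\ge\max\{1,\,c_{n,p}\delta^{-q}/(3M)\}$.

Fix an estimator $\hat\Sigma$. Its maximum risk is at least its average risk under any prior on $\mathcal F$. Steps 1–3 prove the first bound in (7), for which we may assume $k\ge1$. Step 4 proves the second.

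*Step 1: Constructing the prior.* Let $m=\lfloor p/(3k)\rfloor$. By (6), $3k\le p$, so $m\ge1$ and $km\ge p/6$. Choose pairwise disjoint subsets of $\{1,\dots,p\}$,

$$
U_1,\dots,U_k\ \text{ of size }m,\qquad V_1,\dots,V_k\ \text{ of size }2m,
$$

and let $U=\bigcup_sU_s$. For each pair $(s,t)$, draw a uniformly random injection $\pi_{st}:U_s\to V_t$. For each $i\in U$, draw $\gamma_i$ uniformly from $\{0,1\}$. All these choices are independent. With $e_1,\dots,e_p$ the standard basis, define for $i\in U_s$

$$
a_i=\epsilon\sum_{t=1}^ke_{\pi_{st}(i)},\qquad D_i=e_ia_i^T+a_ie_i^T,
$$

and set

$$
\Sigma=2I+\sum_{i\in U}\gamma_iD_i .
$$

Each index in $U$ is joined to exactly $k$ indices, one in each $V_t$. Each index in $V_t$ is joined to at most $k$ indices, because each of $\pi_{1t},\dots,\pi_{kt}$ hits it at most once. So whatever the values of the $\gamma_i$, the matrix $\sum_i\gamma_iD_i$ has at most $k$ nonzero entries per column, all equal to $\epsilon$. By (2) and (6),

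$$
\Big\|\sum_{i\in U}\gamma_iD_i\Big\|_2\le k\epsilon\le\tfrac13. \tag{8}
$$

In particular, $\Sigma\in\mathcal F$.

*Step 2: Reducing the loss to row sums.* Let $\mathbf 1$ be the vector of ones. For any matrix $A$, the power mean inequality gives

$$
\|A\|_w\ge\frac{\|A\mathbf 1\|_w}{\|\mathbf 1\|_w}\ge\frac1p\sum_{i=1}^p|(A\mathbf 1)_i| .
$$

For $i\in U$ we have $(\Sigma\mathbf 1)_i=2+k\epsilon\gamma_i$. Writing $T_i=\{(\hat\Sigma\mathbf 1)_i-2\}/(k\epsilon)$, we obtain

$$
\|\hat\Sigma-\Sigma\|_w\ge\frac{k\epsilon}{p}\sum_{i\in U}|T_i-\gamma_i|. \tag{9}
$$

*Step 3: Bounding the error in each row.* Fix $i\in U$ and condition on $(\gamma_j,a_j)$ for all $j\in U\setminus\{i\}$. Then

$$
\Sigma=I+R+\gamma_iD_i,\qquad\text{where}\quad R=I+\sum_{j\ne i}\gamma_jD_j .
$$

The matrix $R$ is now fixed, and it is positive semidefinite by (8). The bit $\gamma_i$ is still uniform and independent of $D_i$, and $\|D_i\|_2\le1/3$ by (8). The remaining hypothesis of Lemma 1 is verified in Section 6.2.

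**Lemma 2.** *The conditional distribution of $D_i$ satisfies (5).*

Lemma 1 gives $\mathbb E|T_i-\gamma_i|\ge1/4$ conditionally, and hence unconditionally. By (9),

$$
\mathbb E\|\hat\Sigma-\Sigma\|_w\ge\frac{k\epsilon}{p}\cdot\frac{km}{4}\ge\frac{k\epsilon}{24}.
$$

*Step 4: Perturbing the diagonal.* This step follows Cai, Zhang and Zhou (2010). Take $\Sigma=I+\gamma D\in\mathcal F$, where $D=\epsilon e_je_j^T$, and $\gamma\in\{0,1\}$ and $j\in\{1,\dots,p\}$ are independent and uniform. We have $DD'=0$ unless the two indices coincide. Using (6) and the inequality $(1-x)^{-1}\le e^{2x}$ for $0\le x\le1/2$,

$$
\mathbb E\big[\det(I-DD')^{-n/2}\big]\le1+\frac{(1-\epsilon^2)^{-n/2}}{p}\le1+\frac{e^{n\epsilon^2}}{p}\le2 .
$$

Apply Lemma 1 with $R=0$ and $T=\|\hat\Sigma-I\|_w/\epsilon$. Since $\|\Sigma-I\|_w=\gamma\epsilon$, the triangle inequality gives

$$
\mathbb E\|\hat\Sigma-\Sigma\|_w\ge\epsilon\,\mathbb E|T-\gamma|\ge\epsilon/4 .
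$$

This completes the proof of (7). ∎

## 4. Minimax upper bound

Let $\bar X$ be the sample mean and let

$$
(\sigma^*_{ij})=\frac1n\sum_{l=1}^n(X_l-\bar X)(X_l-\bar X)^T .
$$

If $\log p\le n$, we use the thresholding estimator of Bickel and Levina (2008),

$$
\hat\sigma_{ij}=\sigma^*_{ij}\,\mathbb 1\{|\sigma^*_{ij}|\ge2\lambda\},\qquad\lambda=L\delta,
$$

for any fixed $L\ge4000\tau$. This constant has not been optimized. If $\log p>n$, we take $\hat\Sigma=0$.

**Theorem 3.** *Let $p\ge3$. There is a constant $C=C(q,\tau,L)$ such that, for all $1\le w\le\infty$,*

$$
\sup_{\mathcal P_q(\tau,c_{n,p})}\mathbb E\|\hat\Sigma-\Sigma\|_w^2\le C\big(c_{n,p}^2\delta^{2(1-q)}+\delta^2\big).
$$

The proof, in Section 6.3, uses the familiar deterministic analysis of thresholding (see Wainwright, 2019, Chapter 6). One moment bound converts it into a bound in expectation. The only concentration result needed is Bernstein's inequality.

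## 5. Discussion

The original proof computes the chi-squared distance for one row relative to a covariance matrix that contains all the other rows. The inverse of that random matrix enters the determinant. It creates a remainder whose exponential moment must be bounded under a prior conditioned on its column sums. This is Lemma 11 of Cai and Zhou (2012), proved in their supplement. In the present argument the other rows form the matrix $R$, and they are discarded before any density is written down. No remainder arises.

The prior in Step 1 is a variant of a random lift of the complete bipartite graph $K_{k,k}$ (Amit and Linial, 2002), with injections in place of permutations. Injectivity bounds the column degrees. Because each target set is twice the size of its domain, every entry of a row still has $m+1$ equally likely positions once the other rows are known.

The assumption $p\ge n^\beta$ serves only to choose the parameters. Steps 1–3 apply to any integer $1\le k\le p/3$ and any $\epsilon>0$ with $k\epsilon\le1/3$ and $e^{2n\epsilon^2}\le1+p/(5k^2)$, because the middle expression in (10) below is then at most $e^{3/5}<2$. Taking the largest such $\epsilon$ gives, with no relation between $n$ and $p$,

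$$
\inf_{\hat\Sigma}\sup_{\mathcal P_0(\tau,k)}\mathbb E\|\hat\Sigma-\Sigma\|_w^2\ge c(\tau)\min\Big\{1,\ \frac{k^2}{n}\log\Big(1+\frac p{k^2}\Big)\Big\}.
$$

The same logarithm governs estimation of the sum of a sparse vector (Collier, Comminges and Tsybakov, 2017), which is natural in view of Step 2. We do not claim that this bound is sharp outside the range of Theorem 1. The separate results of Cai and Zhou on Bregman divergence losses are not considered here.

## 6. Proofs

### 6.1. Proof of Lemma 1

Write $X_l=Y_l+Z_l$. Here, given $(\gamma,D)$, the $Y_l$ are i.i.d. $N(0,I+\gamma D)$, and the $Z_l$ are i.i.d. $N(0,R)$ and independent of $(\gamma,D,Y_1,\dots,Y_n)$. Conditionally on the $Z_l$, the statistic $T$ is a function of the $Y_l$ alone. It therefore suffices to treat $R=0$.

Let $g_D$ be the density of $N(0,I+D)$, and put $A=I+D$ and $B=I+D'$. The eigenvalues of $A$ and $B$ lie in $(0,2)$, so $A^{-1}+B^{-1}-I$ is positive definite. The Gaussian integral gives

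$$
\int\frac{g_Dg_{D'}}{g_0}=\det\big(A(A^{-1}+B^{-1}-I)B\big)^{-1/2}=\det(A+B-AB)^{-1/2}=\det(I-DD')^{-1/2}.
$$

The sample has density $f_0=g_0^{\otimes n}$ given $\gamma=0$, and $f_1=\mathbb E\,g_D^{\otimes n}$ given $\gamma=1$. By the Cauchy–Schwarz inequality and (5),

$$
\Big(\int|f_1-f_0|\Big)^2\le\int\frac{f_1^2}{f_0}-1=\mathbb E\big[\det(I-DD')^{-n/2}\big]-1\le1 .
$$

Since $|T|+|T-1|\ge1$,

$$
\mathbb E|T-\gamma|=\frac12\int\big(|T|f_0+|T-1|f_1\big)\ge\frac12\int\min(f_0,f_1)=\frac12-\frac14\int|f_1-f_0|\ge\frac14 .\qquad∎
$$

### 6.2. Proof of Lemma 2

Let $i\in U_s$. The conditioning reveals the injections at every point other than $i$. Thus $\pi_{s1}(i),\dots,\pi_{sk}(i)$ remain independent, and $\pi_{st}(i)$ is uniform on the $m+1$ points of $V_t\setminus\pi_{st}(U_s\setminus\{i\})$. If $a$ and $a'$ are two conditionally independent copies of $a_i$, it follows that

$$
a^Ta'=\epsilon^2J,\qquad J\sim\operatorname{Binomial}\Big(k,\frac1{m+1}\Big).
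$$

Both $a$ and $a'$ vanish at coordinate $i$, so the corresponding matrices satisfy

$$
DD'=(a^Ta')\,e_ie_i^T+a\,a'^T .
$$

The two summands occupy disjoint diagonal blocks, and each has rank at most one and trace $a^Ta'$. Hence $\det(I-DD')=(1-\epsilon^2J)^2$. By (6), $\epsilon^2J\le k\epsilon^2\le1/2$, so $(1-\epsilon^2J)^{-n}\le e^{2n\epsilon^2J}$. Using $m+1>p/(3k)$ and (6) once more,

$$
\mathbb E\big[\det(I-DD')^{-n/2}\big]\le\Big(1+\frac{e^{2n\epsilon^2}-1}{m+1}\Big)^k\le\exp\Big\{\frac{3k^2}{p}\big(e^{2n\epsilon^2}-1\big)\Big\}\le e^{3k^2/n}\le e^{1/3}<2. \tag{10}
$$

This is (5). ∎

### 6.3. Proof of Theorem 3

The matrix $\hat\Sigma-\Sigma$ is symmetric, so by (2) we may take $w=1$. By translation invariance we may assume $\mathbb EX_1=0$.

A column of $\Sigma$ has at most $c_{n,p}t^{-q}$ off-diagonal entries of magnitude greater than $t$. Integrating this count over $0<t<u$ and adding the diagonal entry gives

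$$
\max_j\sum_i\min\{|\sigma_{ij}|,u\}\le u+\frac{c_{n,p}u^{1-q}}{1-q}\qquad(u>0). \tag{11}
$$

Integrating (1) gives

$$
\mathbb EX_{1i}^{2s}\le(2\tau)^ss!\qquad(s=1,2,\dots). \tag{12}
$$

In particular $|\sigma_{ij}|\le2\tau$. If $\log p>n$, then $\delta=1$ and $\hat\Sigma=0$, and (11) with $u=2\tau$ proves the theorem. Assume from now on that $\log p\le n$.

Let $\Delta=\max_{i,j}|\sigma^*_{ij}-\sigma_{ij}|$. Every entry satisfies $|\hat\sigma_{ij}-\sigma_{ij}|\le2\lambda+\Delta$. When $\Delta\le\lambda$, it also satisfies $|\hat\sigma_{ij}-\sigma_{ij}|\le|\sigma_{ij}|$. Indeed, a deleted entry has error exactly $|\sigma_{ij}|$, while a retained entry has error at most $\Delta\le2\lambda-\Delta\le|\sigma_{ij}|$. Applying (11) with $u=3\lambda$, we obtain

$$
\|\hat\Sigma-\Sigma\|_1\le3\lambda+\frac{c_{n,p}(3\lambda)^{1-q}}{1-q}+3p\,\Delta\,\mathbb 1\{\Delta>\lambda\}. \tag{13}
$$

It remains to bound the last term. We use Bernstein's inequality in the following form (Boucheron, Lugosi and Massart, 2013, Theorem 2.10). If $Z_1,\dots,Z_n$ are i.i.d. and $\mathbb E|Z_1|^s\le b^ss!$ for all integers $s\ge2$, then

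$$
\mathbb P\big\{|\bar Z-\mathbb EZ_1|>b\big(2\sqrt{t/n}+t/n\big)\big\}\le2e^{-t}\qquad(t>0).
$$

Thus $|\bar Z-\mathbb EZ_1|$ is stochastically dominated by $b(2\sqrt{W/n}+W/n)$, where $W-\log2$ is standard exponential. Since $\|W\|_{L^r}\le2r$ for $r\ge1$,

$$
\|\bar Z-\mathbb EZ_1\|_{L^r}\le9b\sqrt{r/n}\qquad(1\le r\le8n). \tag{14}
$$

By (12) and the Cauchy–Schwarz inequality, (14) applies to $Z_l=X_{li}X_{lj}$ with $b=2\tau$, and to $Z_l=X_{li}$ with $b=\sqrt{2\tau}$. Take $r=4\log p\le4n$. Since $\sigma^*_{ij}=n^{-1}\sum_lX_{li}X_{lj}-\bar X_i\bar X_j$,

$$
\|\sigma^*_{ij}-\sigma_{ij}\|_{L^r}\le18\tau\sqrt{r/n}+\|\bar X_i\|_{L^{2r}}\|\bar X_j\|_{L^{2r}}\le36\tau\delta+1296\tau\delta^2\le\lambda/e .
$$

Consequently

$$
\mathbb E\big[\Delta^2\mathbb 1\{\Delta>\lambda\}\big]\le\lambda^{2-r}\sum_{i,j}\mathbb E|\sigma^*_{ij}-\sigma_{ij}|^r\le\lambda^2p^2e^{-r}=\lambda^2p^{-2}.
$$

Taking $L^2$ norms in (13) now gives

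$$
\big(\mathbb E\|\hat\Sigma-\Sigma\|_1^2\big)^{1/2}\le6\lambda+\frac{c_{n,p}(3\lambda)^{1-q}}{1-q},
$$

which proves the theorem because $\lambda=L\delta$. ∎

## References

Al-Ghattas, O., Chen, J., Sanz-Alonso, D. and Waniorek, N. (2024). Optimal estimation of structured covariance operators. arXiv:2408.02109.

Amit, A. and Linial, N. (2002). Random graph coverings I: General theory and graph connectivity. *Combinatorica* **22** 1–18.

Bickel, P. J. and Levina, E. (2008). Covariance regularization by thresholding. *Ann. Statist.* **36** 2577–2604.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities: A Nonasymptotic Theory of Independence.* Oxford Univ. Press, Oxford.

Cai, T. T. and Wu, Y. (2018). Statistical and computational limits for sparse matrix detection. arXiv:1801.00518.

Cai, T. T., Zhang, C.-H. and Zhou, H. H. (2010). Optimal rates of convergence for covariance matrix estimation. *Ann. Statist.* **38** 2118–2144.

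Cai, T. T. and Zhou, H. H. (2012). Optimal rates of convergence for sparse covariance matrix estimation. *Ann. Statist.* **40** 2389–2420.

Collier, O., Comminges, L. and Tsybakov, A. B. (2017). Minimax estimation of linear and quadratic functionals on sparsity classes. *Ann. Statist.* **45** 923–958.

El Karoui, N. (2008). Operator norm consistent estimation of large-dimensional sparse covariance matrices. *Ann. Statist.* **36** 2717–2756.

Fan, J., Rigollet, P. and Wang, W. (2015). Estimation of functionals of sparse covariance matrices. *Ann. Statist.* **43** 2706–2737.

Ingster, Yu. I. and Suslina, I. A. (2003). *Nonparametric Goodness-of-Fit Testing Under Gaussian Models.* Springer, New York.

Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. *Ann. Statist.* **1** 38–53.

Rigollet, P. and Tsybakov, A. B. (2012). Estimation of covariance matrices under sparsity constraints. arXiv:1205.1210.

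Wainwright, M. J. (2019). *High-Dimensional Statistics: A Non-Asymptotic Viewpoint.* Cambridge Univ. Press, Cambridge.
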